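\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,bbm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Natural}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Asymptotic uniform convexity without power type}
\author{Claude}
\date{Autonomous unpublished manuscript}

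\begin{abstract}
  We show that Pisier's renorming theorem has no analogue for
  asymptotic uniform convexity. There is a separable asymptotically
  uniformly convex Banach space $X$, with $X^{**}/X$ isomorphic to
  $\ell_2$, on which no equivalent norm has a modulus of asymptotic
  convexity of power type.

  In fact $X$ does not coarse Lipschitz embed into any Banach space
  whose modulus of asymptotic midpoint convexity has power type, and
  the best available modulus can be made to decay arbitrarily fast.

  In the other direction, every separable quasi-reflexive
  asymptotically uniformly convex space has a renorming of power type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The moduli of asymptotic convexity and smoothness go back to Milman
\cite{Mil}. They received their present names from Johnson,
Lindenstrauss, Preiss and Schechtman \cite{JLPS}, and have since become
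standard tools in the linear and non-linear geometry of Banach spaces.
The definitions are given in Section~\ref{sec:preliminaries}.

Quantitative applications usually require a modulus of power type. For
uniform convexity this is no restriction, since by Pisier's theorem
\cite{Pis} every uniformly convex space has an equivalent norm whose
modulus of convexity is at least $c\tau^q$. Knaust, Odell and
Schlumprecht \cite{KOS} proved the corresponding theorem for
asymptotic uniform smoothness of separable spaces, or equivalently for
\emph{weak$^*$} asymptotic uniform convexity of their duals. Godefroy,
Kalton and Lancien \cite{GKL} determined the optimal range of
exponents, Raja \cite{Raja} removed the separability assumption, and
Causey \cite{Cau} characterized the spaces having a renorming with a
given exponent. In particular every reflexive asymptotically uniformly
convex (AUC) space has an AUC renorming of power type.

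These results rely on weak$^*$ compactness and do not cover all AUC
spaces. For instance the predual of the James tree space is AUC
\cite{Gir} but fails the Radon--Nikod\'ym property, so it embeds in no
weak$^*$ AUC dual. Fragmentability indices for general spaces have
recently been studied in \cite{BLP}. It is also now known that the
weaker asymptotic midpoint uniform convexity (AMUC) of \cite{DKRRZ}
does not imply the existence of an AUC norm \cite{Bau}, even for
reflexive spaces \cite{OAI}. To the best of our knowledge the following
basic problem has remained open, as has its midpoint version:
\emph{does every AUC space admit an equivalent AUC norm of power type?}

We answer both questions in the negative. Our proof has parallels with two ideas in
the work of Abrahamsen, Lima, Martiny and Perreau \cite{ALMP} on
$\Delta$-points. The first is to turn an asymptotic modulus into a
bound on a Kuratowski measure of non-compactness, and to use this bound
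to limit the ways in which a point can be an average of distant points.
Our argument runs the other way: a space with many such averages cannot have a good
modulus in any norm. The second is their treatment of the James tree
space, in which the tree is cut down to a finite one and what lies
beyond the cut is controlled by finitely many functionals. We build a
norm on a countably branching tree for which such a cut works up to a
small error, independently of the height of the tree.

The paper is organized as follows. In Section~\ref{sec:preliminaries}
we fix notation and state the known results that we need.

In Section~\ref{sec:midpoints} we show that a tall bush with
non-compact sets of midpoints forces the asymptotic moduli to be small.
This remains true after a renorming, and even after a coarse Lipschitz
embedding.

Section~\ref{sec:tree} contains the main construction. We define spaces
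which contain bushes of any prescribed height, and which nevertheless
behave like AUC spaces of power type $2$ above a prescribed small
scale.

In Section~\ref{sec:auc} we add these spaces together and obtain our
main result, Theorem~\ref{thm:main}. For every non-decreasing
$\varphi\colon(0,1]\to(0,1]$ there is a separable space $X$ with
$X^{**}/X$ isomorphic to $\ell_2$ whose modulus of asymptotic convexity
is at least $c\tau^2\varphi(c\tau)$, while every space into which $X$
coarse Lipschitz embeds has midpoint modulus at most $C\varphi(C\tau)$
near $0$. The choice $\varphi(\tau)=e^{-1/\tau}$ solves the problem.

In the last section we prove that no separable counterexample exists
with $X^{**}/X$ finite-dimensional.

\section{Preliminaries}
\label{sec:preliminaries}

All Banach spaces are real. We write $B_X$ and $S_X$ for the unit ball
and the unit sphere of $X$, $B(x,R)$ for a closed ball, and $\cof(X)$
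for the family of closed subspaces of finite codimension. For $X$
infinite-dimensional and $\tau>0$ let
\begin{align*}
  \bar\delta_X(\tau)
  &=\inf_{x\in S_X}\sup_{E\in\cof(X)}\inf_{y\in S_E}
    \norm{x+\tau y}-1,\\
  \tilde\delta_X(\tau)
  &=\inf_{x\in S_X}\sup_{E\in\cof(X)}\inf_{y\in S_E}
    \max\{\norm{x+\tau y},\norm{x-\tau y}\}-1.
\end{align*}
In both formulas $x$ may be restricted to a dense subset of $S_X$. The
function $\tilde\delta_X$ is non-negative and non-decreasing, and
$\bar\delta_X(\tau)\le\tilde\delta_X(\tau)\le\tau$. The space is
\emph{AUC} if $\bar\delta_X(\tau)>0$ for all $\tau>0$, and \emph{AMUC}
if $\tilde\delta_X(\tau)>0$ for all $\tau>0$. A modulus has
\emph{power type} if it is at least $c\tau^q$ on $(0,1]$ for some $c>0$
and $q<\infty$. In a dual space, the \emph{weak$^*$ modulus} is defined
like $\bar\delta$, using only weak$^*$ closed subspaces $E$.

A \emph{weak$^*$ $\eps$-tree of height $N$} in a dual space is a family
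$(u_s)$, indexed by the strictly increasing sequences of positive
integers of length at most $N$, such that for $\abs{s}<N$ we have
$\norm{u_{s\cat n}-u_s}\ge\eps$ and $u_{s\cat n}\to u_s$ weak$^*$ as
$n\to\infty$. The hypothesis of the next theorem says that the Szlenk
index of $W$ is at most $\omega$. The theorem is used only in
Section~\ref{sec:quasi}.

\begin{thm}[\cite{KOS}, see also \cite{GKL,Raja}]\label{thm:KOS}
  Let $W$ be a separable Banach space. Assume that for every $\eps>0$
  there is an $N$ such that $B_{W^*}$ contains no weak$^*$ $\eps$-tree
  of height $N$. Then $W$ has an equivalent norm for which the weak$^*$
  modulus of $W^*$ has power type.
\end{thm}

The \emph{Kuratowski measure of non-compactness} $\alpha(A)$ of a
bounded set $A$ is the infimum of those $r$ for which $A$ is a finite
union of sets of diameter less than $r$. A sequence is
\emph{$r$-separated} if its terms are at mutual distance at least $r$.
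If $A$ contains an infinite $r$-separated sequence then
$\alpha(A)\ge r$, and otherwise $\alpha(A)\le2r$.

We say that $X$ \emph{coarse Lipschitz embeds into $Y$ with distortion
$D\ge1$} if there are a map $F\colon X\to Y$ and $\theta>0$ such that
\begin{equation}\label{eq:CL}
  \norm{x-x'}\le\norm{F(x)-F(x')}\le D\norm{x-x'}
  \quad\text{whenever }\norm{x-x'}\ge\theta.
\end{equation}
After multiplication by a scalar, every isomorphic embedding,
bi-Lipschitz embedding and uniform homeomorphism satisfies
\eqref{eq:CL} for some $D$ and $\theta$.

Finally, the James space $J$ is the completion of $c_{00}$ under the
norm
\begin{equation*}
  \norm{x}_J^2=\sup\sum_{j}\Big(\sum_{n\in I_j}x(n)\Big)^2,
\end{equation*}
where the supremum is over finite families of disjoint intervals $I_j$
of $\Natural$. We identify $f\in J^*$ with the sequence $(f(e_n))$ and
use the following facts.
\begin{enumerate}[label=(J\arabic*),ref=(J\arabic*)]
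\item\label{J1}
  We have $\norm{f}_\infty\le\norm{f}_{J^*}$. If $I$ is a non-empty
  interval, finite or not, then $\norm{\1_I}_{J^*}=1$, and
  multiplication by $\1_I$ is a contraction on $J$ and on $J^*$.
\item\label{J2}
  If $x\in J$ and $f\in J^*$ are supported in $[1,L]$, and $y\in J$ and
  $g\in J^*$ are supported in $(L,\infty)$, then
  \begin{equation*}
    \norm{x+y}_J^2\ge\norm{x}_J^2+\norm{y}_J^2,\qquad
    \norm{f+g}_{J^*}^2\le\norm{f}_{J^*}^2+\norm{g}_{J^*}^2.
  \end{equation*}
\item\label{J3}
  The unit vectors converge weak$^*$ in $J^{**}$ to an element $\xi$,
  and $J^{**}=J\oplus\Real\xi$. In particular $\norm{\xi}=1$ and
  $\xi(\1_{(L,\infty)})=1$ for every $L$.
\end{enumerate}
The first two follow from the definition of the norm and duality. The
third is James' theorem, see \cite[Section~3.4]{AK}.

\section{Midpoints and non-compactness}
\label{sec:midpoints}

In this section we isolate an obstruction to having a good modulus. For
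reflexive AUC spaces, the argument of \cite{ALMP} rests on the fact
that thin slices of the unit ball have small Kuratowski measure. This
fails in general, as $\ell_1$ shows, and we use intersections of two
balls instead. The following lemma is a quantitative form of one half
of the characterization of AMUC in \cite{DKRRZ}.

\begin{lem}\label{lem:lens}
  Let $y_0\ne y_1$ be points of an infinite-dimensional Banach space
  $Y$, let $\rho=\frac12\norm{y_0-y_1}$ and let $\tau>0$. If
  $R<\rho(1+\tilde\delta_Y(\tau))$, then
  \begin{equation*}
    \alpha\big(B(y_0,R)\cap B(y_1,R)\big)\le4\tau\rho.
  \end{equation*}
\end{lem}

\begin{proof}
  We may assume that $y_1=-y_0=x\in S_Y$, so that the set in question
  is the symmetric convex set $K=\{w:\norm{x\pm w}\le R\}$. Suppose
  that $\alpha(K)>4\tau$. Then $K$ contains a $2\tau$-separated
  sequence $(w_n)$.

  Let $E\in\cof(Y)$ and $0<\eta<\tau$. As $Y/E$ is finite-dimensional,
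  there are $n\neq m$ such that $y=\frac12(w_n-w_m)$ satisfies
  $\dist(y,E)<\eta$. We have $y\in K$ and $\norm{y}\ge\tau$, and after
  shrinking $y$ we may assume that $\norm{y}=\tau$. There is then
  $e\in S_E$ with $\norm{y-\tau e}<2\eta$, and so
  $\norm{x\pm\tau e}\le R+2\eta$. Since $E$ and $\eta$ were arbitrary,
  $1+\tilde\delta_Y(\tau)\le R$, a contradiction.
\end{proof}

Let $k\ge2$ be even, let $N\ge1$, and write $[k]=\{1,\dots,k\}$.
Consider the tree
\begin{equation*}
  T=\bigcup_{l=0}^N(\Natural\times[k])^l,
  \qquad T^\circ=\{t\in T:\abs{t}<N\}.
\end{equation*}
We write $t\preceq s$ if $t$ is an initial segment of $s$. A family
$(b_s)_{s\in T}$ in a Banach space will be called a
\emph{$(k,N,\eps)$-bush} if
\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} $1\le\norm{b_s}\le2$ for every $s\in T$;
\item\label{B2} $b_t=\frac1k\sum_{i=1}^kb_{t\cat(n,i)}$ for every
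  $t\in T^\circ$ and every $n\in\Natural$;
\item\label{B3} for every $t\in T^\circ$, the sequence
  $m_{t,n}=\frac1k\sum_{i=1}^{k/2}b_{t\cat(n,i)}$, $n\in\Natural$, is
  $\eps$-separated.
\end{enumerate}

In the next proof we read a bush as a family of broken lines, as
Ostrovskii does in \cite{Ost}, and apply the self-improvement argument
used for diamond graphs in \cite{JS,BCD}.

\begin{prop}\label{prop:obstruction}
  Assume that $X$ contains a $(k,N,\eps)$-bush and coarse Lipschitz
  embeds into $Y$ with distortion $D$. Then
  \begin{equation*}
    \tilde\delta_Y\Big(\frac{\eps}{5D}\Big)\le\frac{2D}{N}.
  \end{equation*}
\end{prop}

\begin{proof}
  Take $F$ and $\theta$ as in \eqref{eq:CL} and put $\tau=\eps/(5D)$.
  For $0\le l\le N$ let $\lambda_l=k^{N-l}\theta\max\{1,1/\eps\}$ and
  \begin{equation*}
    \Lambda_l=\sup\Big\{
    \frac{\norm{F(x+\lambda_lb_s)-F(x)}}{\lambda_l}:
    x\in X,\ \abs{s}=l\Big\}.
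  \end{equation*}
  By \ref{B1}, all these quotients belong to $[1,2D]$.

  Fix $x\in X$ and $t\in T$ with $\abs{t}=l<N$, and set
  \begin{equation*}
    y_0=F(x),\qquad y_1=F(x+\lambda_lb_t),\qquad
    w_n=F(x+\lambda_lm_{t,n}).
  \end{equation*}
  The number $\rho=\frac12\norm{y_0-y_1}$ satisfies
  $0<\rho\le D\lambda_l$. One goes from $x$ to $x+\lambda_lm_{t,n}$ in
  $k/2$ steps of the form $\lambda_{l+1}b_{t\cat(n,i)}$, and by
  \ref{B2} another $k/2$ such steps lead to $x+\lambda_lb_t$. Hence
  \begin{equation*}
    w_n\in B(y_0,R)\cap B(y_1,R),\qquad\text{where }
    R=\tfrac12\lambda_l\Lambda_{l+1}.
  \end{equation*}
  By \ref{B3} and \eqref{eq:CL} the sequence $(w_n)$ is
  $\eps\lambda_l$-separated, and
  $\eps\lambda_l\ge\eps\rho/D>4\tau\rho$. Lemma~\ref{lem:lens}
  therefore gives $R\ge\rho(1+\tilde\delta_Y(\tau))$. Taking the
  supremum over $x$ and $t$ we get
  $\Lambda_{l+1}\ge(1+\tilde\delta_Y(\tau))\Lambda_l$. Thus
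  \begin{equation*}
    2D\ge\Lambda_N\ge(1+\tilde\delta_Y(\tau))^N
    \ge N\tilde\delta_Y(\tau).\qedhere
  \end{equation*}
\end{proof}

\section{A space of James tree type}
\label{sec:tree}

Throughout this section $k$, $N$ and $T$ are fixed as above. Our aim is
to construct a space $X_{k,N}$ which contains a
$(k,N,\frac1{4\sqrt k})$-bush, and whose asymptotic convexity at scales
much larger than $1/\sqrt k$ is bounded below independently of $N$.

For a function $z\colon T\to\Real$, $t\in T^\circ$ and $i\in[k]$, let
$z_{t,i}$ be the sequence $(z(t\cat(n,i)))_{n\in\Natural}$. We call $z$
\emph{balanced} if $\sum_{i=1}^kz_{t,i}=0$ for every $t\in T^\circ$.
Let $Z$ and $H$ be the Banach spaces of balanced functions for which,
respectively,
\begin{equation*}
  \norm{z}_Z^2=z(\emptyset)^2+\sum_{t,i}\norm{z_{t,i}}_J^2
  \quad\text{and}\quad
  \norm{f}_H^2=f(\emptyset)^2+\sum_{t,i}\norm{f_{t,i}}_{J^*}^2
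\end{equation*}
are finite. They are paired by
$\pair{f}{z}=f(\emptyset)z(\emptyset)+\sum_{t,i}f_{t,i}(z_{t,i})$.

For a bounded function $h\colon T\to\Real$ and $u\in T$ let
\begin{equation*}
  \osc(h,u)=\sup_{s,s'\succeq u}\abs{h(s)-h(s')},\qquad
  V(h)=\sup_U\Big(\sum_{u\in U}\osc(h,u)^2\Big)^{1/2},
\end{equation*}
where $U$ runs through the finite antichains of $T$. Note that $V$ is
subadditive and homogeneous. For $f\in H$ and $z\in Z$ we put
\begin{gather*}
  \hat f(s)=\sum_{t\preceq s}f(t),\qquad
  \norm{f}_V^2=\norm{f}_H^2+V(\hat f)^2,\\
  \norm{z}_0=\sup\{\pair{f}{z}:f\in H,\ \norm{f}_V\le1\}.
\end{gather*}
Thus $V(\hat f)$ measures sums of $f$ over incomparable segments, in
the manner of the James tree norm \cite{Jam}.

\begin{lem}\label{lem:equivalent}
  For every $z\in Z$ we have
  $\frac1{20N}\norm{z}_Z^2\le\norm{z}_0^2\le\norm{z}_Z^2$.
\end{lem}

\begin{proof}
  The second inequality is clear. Let $f\in H$ and $s\succeq u$. Then
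  $\hat f(s)-\hat f(u)$ is a sum of at most $N$ values of $f$, taken
  from distinct sequences $f_{t,i}$ with $t\succeq u$. By \ref{J1} and
  the Cauchy--Schwarz inequality,
  \begin{equation*}
    \osc(\hat f,u)^2\le4N\sum_{t\succeq u}\sum_i\norm{f_{t,i}}_{J^*}^2.
  \end{equation*}
  Summing over an antichain we get $\norm{f}_V^2\le5N\norm{f}_H^2$.

  Now let $z\in Z$, and norm it by a norm one functional $f$ on the
  full $\ell_2$-sum of $\Real$ and the copies of $J$. Subtracting
  $\frac1k\sum_jf_{t,j}$ from each $f_{t,i}$ gives $f'\in H$ with
  $\norm{f'}_H\le2$ and $\pair{f'}{z}=\norm{z}_Z$. Hence
  $\norm{z}_Z\le2\sqrt{5N}\norm{z}_0$.
\end{proof}

We define $X_{k,N}$ to be the space $Z$ with the equivalent norm
\begin{equation*}
  \norm{z}^2=\norm{z}_0^2+\frac1{20N}\norm{z}_Z^2.
\end{equation*}
By Lemma~\ref{lem:equivalent},
\begin{equation}\label{eq:two}
  \norm{z}_0^2\le\norm{z}^2\le2\norm{z}_0^2\le2\norm{z}_Z^2.
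\end{equation}

\begin{prop}\label{prop:bush}
  The space $X_{k,N}$ contains a $(k,N,\frac1{4\sqrt k})$-bush.
\end{prop}

\begin{proof}
  Let $e_s$ be the indicator function of $\{s\}$. Put
  $b_\emptyset=e_\emptyset$ and
  \begin{equation*}
    b_{t\cat(n,i)}=b_t+e_{t\cat(n,i)}-\frac1k\sum_{j=1}^ke_{t\cat(n,j)}.
  \end{equation*}
  These functions are balanced and satisfy \ref{B2}. For $f\in H$ we
  have $\pair{f}{b_s}=\hat f(s)$, because $f$ is balanced. Since
  \begin{equation*}
    \abs{\hat f(s)}\le\abs{f(\emptyset)}+\osc(\hat f,\emptyset)
    \le\sqrt2\norm{f}_V,
  \end{equation*}
  \eqref{eq:two} gives $\norm{b_s}\le2$. Testing with $f=e_\emptyset$
  gives $\norm{b_s}\ge1$.

  To check \ref{B3}, fix $t\in T^\circ$ and $n\neq n'$, and let
  \begin{equation*}
    f=\sum_{i\le k/2}e_{t\cat(n,i)}-\sum_{i>k/2}e_{t\cat(n,i)}.
  \end{equation*}
  Then $\osc(\hat f,u)$ equals $2$ if $u\preceq t$ and $0$ otherwise,
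  so $\norm{f}_V^2=k+4\le4k$. As
  $\pair{f}{m_{t,n}-m_{t,n'}}=\frac12$, we get
  $\norm{m_{t,n}-m_{t,n'}}\ge\frac1{4\sqrt k}$.
\end{proof}

We now cut the tree. For $L\in\Natural$ let
\begin{equation*}
  T_L=\bigcup_{l=0}^N([L]\times[k])^l,\qquad T_L^\circ=T_L\cap T^\circ.
\end{equation*}
Let $p(s)$ be the longest initial segment of $s$ which belongs to the
finite tree $T_L$. The complement of $T_L$ is partitioned into the
finitely many sets
\begin{equation*}
  C_{t,i}=\{s\in T:s\succeq t\cat(n,i)\text{ for some }n>L\},
  \qquad t\in T_L^\circ,\ i\in[k],
\end{equation*}
and $p=t$ on $C_{t,i}$. Two observations will be used repeatedly. If
$u\in T_L$, then $s\succeq u$ if and only if $p(s)\succeq u$. If
$u\notin T_L$, then $\{s:s\succeq u\}$ is contained in a single set
$C_{t,i}$. They show, for example, that if $v$ vanishes on $T_L$ and
takes a constant value $\kappa_{t,i}$ on each $C_{t,i}$, then
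\begin{equation}\label{eq:step}
  V(v)^2\le4\sum_{t\in T_L^\circ}\max_i\kappa_{t,i}^2.
\end{equation}

Let $P_L$ be multiplication by the indicator function of $T_L$. It
preserves balanced functions and is a contraction on $Z$ and on $H$,
and $P_Lz\to z$ for $z\in Z$. We have $\widehat{P_Lf}=\hat f\circ p$,
and the two observations give $V(\hat f\circ p)\le V(\hat f)$. So $P_L$
is also a contraction for $\norm{\cdot}_V$ and for $\norm{\cdot}_0$.
Finally let
\begin{equation*}
  E_L=\{y\in Z:P_Ly=0\text{ and }\1_{(L,\infty)}(y_{t,i})=0
  \text{ for all }t\in T_L^\circ,\ i\in[k]\}.
\end{equation*}
This is a closed subspace of finite codimension. The main result of the
section is the following.

\begin{thm}\label{thm:block}
  Let $x,y\in X_{k,N}$ with $P_Lx=x$ and $y\in E_L$, and let
  $G=\norm{x+y}^2-\norm{x}^2$. Then
  \begin{enumerate}
  \item\label{item:small} $\norm{y}^2\le40N\,G$;
  \item\label{item:large}
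    $\norm{y}^2\le576\,G+\dfrac{36}{k}\norm{x+y}^2$.
  \end{enumerate}
\end{thm}

For the proof we need to know that a one-sided perturbation changes the
oscillations only to second order, provided that the side is well
chosen.

\begin{lem}\label{lem:signs}
  Let $h\colon T\to\Real$ satisfy $h=h\circ p$, and let $\gamma_t\ge0$
  for $t\in T_L$. There are signs $(\sigma_t)_{t\in T_L}$ with the
  following property. If $w\colon T\to\Real$ satisfies
  $0\le\sigma_{p(s)}w(s)\le\gamma_{p(s)}$ for all $s\in T$, then for
  every antichain $U\subset T_L$,
  \begin{equation*}
    \sum_{u\in U}\osc(h+w,u)^2
    \le\sum_{u\in U}\osc(h,u)^2+16\sum_{t\in T_L}\gamma_t^2.
  \end{equation*}
\end{lem}

\begin{proof}
  For $u\in T_L$ let $I_u$ be the smallest interval containing the
  finite set $\{h(s):s\succeq u\}$. Its length is
  $\abs{I_u}=\osc(h,u)$, and $I_{u'}\subset I_u$ when $u\preceq u'$.

  Let $t\in T_L$. If some $u\preceq t$ satisfies
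  $\abs{I_u}\ge2\gamma_t$, take the longest such $u$. Since
  $h(t)\in I_u$, we can choose $\sigma_t$ with
  $h(t)+\sigma_t\gamma_t\in I_u$. If there is no such $u$, let
  $\sigma_t=1$. Because the intervals are nested, for $w$ as in the
  statement we have
  \begin{equation}\label{eq:inside}
    (h+w)(p^{-1}(t))\subset I_u
    \quad\text{for every }u\preceq t\text{ with }\abs{I_u}\ge2\gamma_t.
  \end{equation}

  Now let $u\in T_L$ and
  $\Gamma_u=\max\{\gamma_t:t\in T_L,\ t\succeq u\}$. If
  $\abs{I_u}\ge2\Gamma_u$, then $\osc(h+w,u)\le\abs{I_u}$ by
  \eqref{eq:inside}. Otherwise
  $\osc(h+w,u)\le\abs{I_u}+2\Gamma_u\le4\Gamma_u$. In both cases
  \begin{equation*}
    \osc(h+w,u)^2\le\osc(h,u)^2+16\Gamma_u^2.
  \end{equation*}
  Since $U$ is an antichain,
  $\sum_{u\in U}\Gamma_u^2\le\sum_t\gamma_t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
  Write $P=P_L$ and $G_0=\norm{x+y}_0^2-\norm{x}_0^2$. Since
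  $x=P(x+y)$ we have $G_0\ge0$, and by \ref{J2}
  \begin{equation*}
    G\ge G_0+\frac1{20N}\norm{y}_Z^2.
  \end{equation*}
  Together with \eqref{eq:two} this proves \ref{item:small}.

  For \ref{item:large}, let $f,g\in H$ with $\norm{f}_V\le1$ and
  $\norm{g}_V\le1$, and let $\lambda\ge0$. We will combine $f$ and
  $\lambda g$ into one functional. For $t\in T_L^\circ$ and $i\in[k]$
  put
  \begin{equation*}
    a_{t,i}=\sup_{s\in C_{t,i}}\abs{\hat g(s)-\hat g(t)},
    \qquad \bar a_t=\frac1k\sum_{i=1}^ka_{t,i}.
  \end{equation*}

  \medskip
  \textbf{Claim 1.} We have $\sum_{t,i}a_{t,i}^2\le2$ and
  $\sum_t\bar a_t^2\le2/k$.

  \begin{proof}[Proof of Claim~1]
    For each pair $(t,i)$ pick $s_{t,i}\in C_{t,i}$, and let
    $u_{t,i}=t\cat(n,i)$ be its initial segment of length $\abs{t}+1$.
    By \ref{J1},
    \begin{equation*}
      \abs{\hat g(s_{t,i})-\hat g(t)}
      \le\norm{g_{t,i}}_{J^*}+\osc(\hat g,u_{t,i}).
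    \end{equation*}
    The nodes $u_{t,i}$ are distinct minimal elements of
    $T\setminus T_L$, so they form an antichain. The $\ell_2$-norm of
    the left-hand sides is therefore at most
    $\norm{g}_H+V(\hat g)\le\sqrt2$. Taking the supremum over the
    $s_{t,i}$ gives the first inequality. The second follows from
    $\bar a_t^2\le\frac1k\sum_ia_{t,i}^2$.
  \end{proof}

  Apply Lemma~\ref{lem:signs} to $h=\hat f\circ p$, with
  $\gamma_t=2\lambda\max_ia_{t,i}$ for $t\in T_L^\circ$ and
  $\gamma_t=0$ for the other $t\in T_L$. By Claim~1,
  $\sum_t\gamma_t^2\le8\lambda^2$. With the resulting signs, define a
  function $c$ on $T$ by
  \begin{equation*}
    c_{t,i}=\sigma_t(a_{t,i}-\bar a_t)\1_{(L,\infty)}
    \qquad(t\in T_L^\circ,\ i\in[k]),
  \end{equation*}
  all other values being $0$. Then $c$ is balanced,
  $\norm{c}_H^2=\sum_{t,i}(a_{t,i}-\bar a_t)^2\le2$, and $c$
  annihilates both $x$ and $E_L$. So the functional
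  \begin{equation*}
    \Phi=Pf+\lambda(g-Pg+c)\in H
  \end{equation*}
  satisfies
  \begin{equation}\label{eq:value}
    \pair{\Phi}{x+y}=\pair{f}{x}+\lambda\pair{g}{y}.
  \end{equation}

  \medskip
  \textbf{Claim 2.} We have
  $\norm{\Phi}_V\le\sqrt{1+144\lambda^2}+3\lambda/\sqrt k$.

  \begin{proof}[Proof of Claim~2]
    The function $g-Pg+c$ vanishes on $T_L$, so by \ref{J1} and
    \ref{J2}
    \begin{equation*}
      \norm{\Phi}_H^2\le\norm{f}_H^2+(1+\sqrt2)^2\lambda^2
      \le\norm{f}_H^2+6\lambda^2.
    \end{equation*}
    Next, $\hat\Phi=h+w-v$, where $w$ and $v$ vanish on $T_L$ and, for
    $s\in C_{t,i}$,
    \begin{equation*}
      w(s)=\lambda\big(\hat g(s)-\hat g(t)+\sigma_ta_{t,i}\big),
      \qquad v(s)=\lambda\sigma_t\bar a_t.
    \end{equation*}
    On $C_{t,i}$ we have $0\le\sigma_tw\le2\lambda a_{t,i}\le\gamma_t$,
    so Lemma~\ref{lem:signs} applies to $w$. For $u\notin T_L$ we have
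    $\osc(h+w,u)=\lambda\osc(\hat g,u)$. Splitting an antichain into
    its parts inside and outside $T_L$, we obtain
    \begin{equation*}
      V(h+w)^2\le V(h)^2+128\lambda^2+\lambda^2V(\hat g)^2
      \le V(\hat f)^2+129\lambda^2.
    \end{equation*}
    By \eqref{eq:step} and Claim~1, $V(v)^2\le8\lambda^2/k$. Hence
    \begin{equation*}
      \norm{\Phi}_V\le\big(\norm{\Phi}_H^2+V(h+w)^2\big)^{1/2}+V(v)
      \le\sqrt{1+135\lambda^2}+\frac{3\lambda}{\sqrt k}.\qedhere
    \end{equation*}
  \end{proof}

  Combining \eqref{eq:value} with Claim~2 and taking the supremum over
  $f$ and $g$, we get for all $\lambda\ge0$
  \begin{equation*}
    \norm{x}_0+12\lambda\beta\le\sqrt{1+(12\lambda)^2}\,\norm{x+y}_0,
    \quad\text{where }
    12\beta=\norm{y}_0-\frac3{\sqrt k}\norm{x+y}_0.
  \end{equation*}
  If $\beta>0$, optimizing in $\lambda$ yields
  $\norm{x}_0^2+\beta^2\le\norm{x+y}_0^2$. So in every case
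  $\beta\le\sqrt{G_0}$, and thus
  \begin{equation*}
    \norm{y}_0\le12\sqrt{G}+\frac3{\sqrt k}\norm{x+y}.
  \end{equation*}
  Squaring and using \eqref{eq:two} gives \ref{item:large}.
\end{proof}

\begin{rem}
  The non-reflexivity of $J$ enters through the correction $c$, which
  requires the summing functional to be bounded. If $c$ did not have to
  be balanced, the term $v$ would be absent. Balancing costs only
  $3\lambda/\sqrt k$, whatever the height of the tree.
\end{rem}

We finish the section by identifying the bidual.

\begin{lem}\label{lem:bidual}
  The space $X_{k,N}^{**}/X_{k,N}$ is $\sqrt{10}$-isomorphic to a
  non-zero separable Hilbert space.
\end{lem}

\begin{proof}
  The space $Z$ is the kernel of the bounded projection which averages
  over $i$ in the full $\ell_2$-sum. So by \ref{J3} the elements of
  $Z^{**}$ are exactly the sums $z^{**}=z+(\kappa_{t,i}\xi)_{t,i}$,
  where $z\in Z$, $\kappa\in\ell_2(T^\circ\times[k])$ and
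  $\sum_i\kappa_{t,i}=0$ for all $t$. Let $d$ be the distance from
  $z^{**}$ to $Z$ in the norm of $X_{k,N}^{**}$. By \eqref{eq:two},
  $d\le\sqrt2\norm{\kappa}_2$.

  Let $A\subset T^\circ$ be finite and put
  $r^2=\sum_{t\in A}\sum_i\kappa_{t,i}^2$. For $L$ so large that
  $A\subset T_L$, define $c^L\in H$ by
  $c^L_{t,i}=\kappa_{t,i}\1_{(L,\infty)}$ for $t\in A$, all other
  values being $0$. By \eqref{eq:step}, $\norm{c^L}_V\le\sqrt5\,r$. As
  $L\to\infty$, the functionals $c^L$ tend to $0$ pointwise on $Z$,
  while $z^{**}(c^L)\to r^2$. Hence $r\le\sqrt5\,d$, and so
  $\norm{\kappa}_2\le\sqrt5\,d$.
\end{proof}

\section{Asymptotic uniform convexity}
\label{sec:auc}

We can now prove our main result. At a given scale, part
\ref{item:large} of Theorem~\ref{thm:block} takes care of all large
$k$ at once, and part \ref{item:small} of the finitely many others.

\begin{thm}\label{thm:main}
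  Let $\varphi\colon(0,1]\to(0,1]$ be non-decreasing. There is a
  separable Banach space $X$, with $X^{**}/X$ isomorphic to $\ell_2$,
  which has the following properties.
  \begin{enumerate}
  \item\label{item:lower}
    The space $X$ is AUC. More precisely,
    \begin{equation*}
      \bar\delta_X(\tau)\ge\frac{\tau^2}{4000}\,
      \varphi\Big(\frac{\tau}{20}\Big)\qquad(0<\tau\le1).
    \end{equation*}
  \item\label{item:upper}
    If $X$ coarse Lipschitz embeds into a Banach space $Y$ with
    distortion $D$, then
    \begin{equation*}
      \bar\delta_Y(\tau)\le\tilde\delta_Y(\tau)\le2D\,\varphi(40D\tau)
      \qquad\Big(0<\tau\le\frac1{40D}\Big).
    \end{equation*}
  \end{enumerate}
\end{thm}

\begin{proof}
  For $j\ge1$ let $N_j=\lceil1/\varphi(2^{-j})\rceil$ and
  $X_j=X_{4^j,N_j}$, and put
  \begin{equation*}
    X=\Big(\sum_{j\ge1}X_j\Big)_{\ell_2}.
  \end{equation*}
  This space is separable. The quotient $X^{**}/X$ is the $\ell_2$-sum
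  of the spaces $X_j^{**}/X_j$, so it is isomorphic to $\ell_2$ by
  Lemma~\ref{lem:bidual}.

  \ref{item:lower}. By density it suffices to consider
  $x=(x_j)\in S_X$ for which there is an $L$ such that $P_Lx_j=x_j$ for
  $j\le L$ and $x_j=0$ for $j>L$. Let $E\in\cof(X)$ consist of those
  $y=(y_j)$ such that, for every $j\le L$, $y_j$ belongs to the
  subspace $E_L$ of $X_j$.

  Take $y\in E$ with $\norm{y}=\tau$ and put
  $G_j=\norm{x_j+y_j}^2-\norm{x_j}^2$. Both inequalities of
  Theorem~\ref{thm:block} hold for every $j$, since for $j>L$ they are
  trivial. In particular $G_j\ge0$. If $2^{-j}\ge\tau/20$, then
  $N_j\le2/\varphi(\tau/20)$, and the first inequality gives
  \begin{equation*}
    \norm{y_j}^2\le\frac{80}{\varphi(\tau/20)}\,G_j.
  \end{equation*}
  If $2^{-j}<\tau/20$, the second one gives
  \begin{equation*}
    \norm{y_j}^2\le576\,G_j+\frac{\tau^2}{8}\norm{x_j+y_j}^2.
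  \end{equation*}
  We sum over $j$ and use $1\le\norm{x+y}\le2$ to get
  \begin{equation*}
    \frac{\tau^2}2\le\frac{576}{\varphi(\tau/20)}\big(\norm{x+y}^2-1\big)
    \le\frac{1728}{\varphi(\tau/20)}\big(\norm{x+y}-1\big),
  \end{equation*}
  which proves \ref{item:lower}.

  \ref{item:upper}. By Proposition~\ref{prop:bush}, $X$ contains a
  $(4^j,N_j,2^{-j}/4)$-bush for every $j\ge1$. So by
  Proposition~\ref{prop:obstruction},
  \begin{equation*}
    \tilde\delta_Y\Big(\frac{2^{-j}}{20D}\Big)\le\frac{2D}{N_j}
    \le2D\,\varphi(2^{-j}).
  \end{equation*}
  Given $\tau\le1/(40D)$, choose $j\ge1$ with
  $20D\tau\le2^{-j}<40D\tau$, and use the monotonicity of
  $\tilde\delta_Y$ and of $\varphi$.
\end{proof}

Taking $\varphi(\tau)=e^{-1/\tau}$ we obtain the answer to the problem
from the introduction.

\begin{cor}\label{cor:power}
  There is an AUC Banach space with separable bidual on which no
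  equivalent norm is AUC of power type, or even AMUC of power type.
  Moreover it does not coarse Lipschitz embed into, and in particular
  is not uniformly homeomorphic to, any AMUC space of power type.
\end{cor}

The power functions cannot be replaced by any other countable scale.

\begin{cor}
  For every sequence $(Y_n)$ of infinite-dimensional AMUC spaces there
  is an AUC space with separable bidual which does not coarse Lipschitz
  embed into any $Y_n$.
\end{cor}

\begin{proof}
  Apply Theorem~\ref{thm:main} to
  $\varphi(\tau)=\tau\min_{n\le1/\tau}\tilde\delta_{Y_n}(\tau^2)$. For
  fixed $n$ and $D$ and all small $\tau$ we have
  \begin{equation*}
    2D\,\varphi(40D\tau)
    \le80D^2\tau\,\tilde\delta_{Y_n}(1600D^2\tau^2)
    <\tilde\delta_{Y_n}(\tau),
  \end{equation*}
  so \ref{item:upper} excludes an embedding into $Y_n$ with distortion
  $D$.
\end{proof}

\section{Quasi-reflexive spaces}
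\label{sec:quasi}

The space in Corollary~\ref{cor:power} cannot be reflexive. In this
section we check that it cannot be quasi-reflexive either, so the
quotient $X^{**}/X$ in Theorem~\ref{thm:main} has to be
infinite-dimensional. The device of stabilizing the finite-dimensional
part of the bidual by Ramsey's theorem is borrowed from Lancien and
Raja \cite{LR}.

\begin{prop}
  Let $X$ be a separable AUC space with $\dim X^{**}/X<\infty$. Then
  $X$ has an equivalent AUC norm of power type.
\end{prop}

\begin{proof}
  We show that the separable space $W=X^*$ satisfies the hypothesis of
  Theorem~\ref{thm:KOS}. The resulting norm on $X^{**}$ then restricts
  to the required norm on $X$, because a weak$^*$ closed subspace of
  finite codimension in $X^{**}$ meets $X$ in an element of $\cof(X)$.

  Fix $\eps>0$ and let $c=\frac12\bar\delta_X(\eps/14)$. By convexity
  of the norm, for every $a\in X$ with $1\le\norm{a}\le7$ there is
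  $E_a\in\cof(X)$ such that
  \begin{equation}\label{eq:gain}
    \norm{a+y}\ge\norm{a}+c
    \qquad\text{for all }y\in E_a\text{ with }\norm{y}\ge\eps/2.
  \end{equation}
  Let $\eta=\min\{1,\eps/12,c/6\}$, and let $Q$ be a bounded finite
  rank projection on $X^{**}$ with kernel $X$. Suppose that $(u_s)$ is
  a weak$^*$ $\eps$-tree of height $N$ in $B_{X^{**}}$. By Ramsey's
  theorem we may pass to an infinite subset of $\Natural$ and assume
  that $\norm{Q(u_s-u_t)}\le\eta$ whenever $\abs{s}=\abs{t}$. Fix
  $e\in S_X$, and for such $s$ and $t$ put
  \begin{equation*}
    a(s,t)=4e+(I-Q)(u_s-u_t)\in X.
  \end{equation*}
  Then $1\le\norm{a(s,t)}\le7$.

  Let $\abs{s}=\abs{t}<N$ and $a=a(s,t)$. The vector
  $y_{n,m}=a(s\cat n,t\cat m)-a$ of $X$ is within $2\eta$ of
  \begin{equation*}
    z_{n,m}=(u_{s\cat n}-u_s)-(u_{t\cat m}-u_t).
  \end{equation*}
  Now $z_{n,m}\to0$ weak$^*$ as $n,m\to\infty$, and $E_a^\perp$ is
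  finite-dimensional. So $\dist(y_{n,m},E_a)<3\eta$ for all large $n$
  and $m$. By weak$^*$ lower semicontinuity of the norm,
  $\liminf_m\norm{z_{n,m}}\ge\eps$ for each $n$. We can therefore find
  $n$, $m$ and $y\in E_a$ with $\norm{y-y_{n,m}}<3\eta$ and
  $\norm{y}\ge\eps-6\eta\ge\eps/2$. By \eqref{eq:gain},
  \begin{equation*}
    \norm{a(s\cat n,t\cat m)}\ge\norm{a}+c-3\eta
    \ge\norm{a(s,t)}+\frac c2.
  \end{equation*}
  Starting from $s=t=\emptyset$ and repeating this step $N$ times we
  get $4+Nc/2\le7$. Hence $N\le6/c$.
\end{proof}

This proof does not apply to the midpoint modulus, and by \cite{OAI} a
reflexive AMUC space need not have any AUC renorming. The example given
there does have a midpoint modulus of power type, so we are left with
the following.

\begin{quest}
  Does every reflexive AUMC space have an equivalent AMUC norm of power
  type?
\end{quest}

\end{document}
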